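\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Ham}{\mathsf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\gl}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\Pc}{\Psi_h^{\mathrm{comp}}}
\newcommand{\fl}[1]{\|#1\|_{\mathrm{fl}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Diffraction by H\"older and stratified potentials]
{Semiclassical diffraction by H\"older and stratified conormal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

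\begin{document}

\begin{abstract}
We study the semiclassical wavefront set, of any finite order, for
Schr\"odinger operators whose potential has conormal singularities of order
$\alpha$. Either the singular set is a submanifold of any codimension and
$\alpha>0$, or it is a stratified set, possibly with edges, corners and conic
points, and the potential is Lipschitz with $\alpha\geq1$. In both cases
singularities follow Hamilton's equations, read as differential inequalities,
and each jump of the momentum costs a factor $h^\alpha$. Glancing rays are
included. This extends both diffractive theorems of Gannot and Wunsch, which
concern a hypersurface and $\alpha>1$. A conic example shows that the
stratified result fails for every $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Consider the operator
\[
P=-h^2\Delta_g+V
\]
on a smooth Riemannian manifold $(X,g)$ of dimension $n$, with $V$ real and
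continuous. Write $p=|\zeta|_g^2+V$ and $\Sigma=\{p=0\}$. The set $\WF^s(u)$
consists of the points near which $u$ is not microlocally $\OO(h^s)$ in $L^2$.

Gannot and Wunsch \cite{GW} treat potentials conormal to a hypersurface, with
model $x_+^\alpha$. For $\alpha>1$ they prove that a transversally reflected
wave is weaker than the incident one by $h^\alpha$, and that glancing
singularities follow solutions of Hamilton's equations. For $0<\alpha\leq1$
they obtain propagation along generalized broken bicharacteristics, which
allows reflection and gliding at no cost, and they suggest that the gain at
reflections may persist. We prove both improvements for every $\alpha>0$, and
we also allow the interface to be singular. Our hypothesis is one of the
following.
\begin{itemize}
\item[(A)] $\alpha>0$, $Y\subset X$ is a closed submanifold of codimension
$k\geq1$, and $V\in I^{[-k-\alpha]}(Y)$. Thus $V$ is smooth off $Y$ and is
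locally the inverse Fourier transform, in the normal variables, of a symbol of
order $-k-\alpha$. The strata are $Y$ and $X\setminus Y$.
\item[(B)] $\alpha\geq1$, and $V$ is locally Lipschitz and conormal of order
$\alpha$ to a stratification of $X$, in the sense of
Definition~\ref{def:strat}.
\end{itemize}
Case (B) includes all $C^{m-1}$ functions that are smooth on each closed cell
of a polyhedral mesh (with $\alpha=m$), and the many-body potentials
$\sum c_{ij}|z_i-z_j|^\alpha$. Two points of $\Sigma$ are \emph{related} if
they have the same base point and their difference is conormal to the stratum
through it. In particular each point is related to itself.

For $\alpha\leq1$ the Hamilton vector field $\Ham_p$ is defined only almost
everywhere, and it may be unbounded. We use the following notion of trajectory.

\begin{defi}\label{def:weak}
A continuous curve $\gamma$ in $\Sigma$ is a \emph{weak bicharacteristic} if
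the following holds for every smooth function $\phi$ on $T^*X$ that is affine
on the fibers. Whenever $\Ham_p\phi\geq c$ almost everywhere near
$\gamma(t_0)$, the function $\phi(\gamma(t))-ct$ is nondecreasing near $t_0$.
\end{defi}

The momentum is continuous, so these curves never reflect. Their projections
to $X$ are $C^1$, with velocity $\partial_\zeta p$. Testing with linear
functions of canonical coordinates shows that they solve Hamilton's equations
classically where $V$ is $C^1$, and in the sense of Filippov \cite{Fi} where
$V$ is Lipschitz.

\begin{theo}[Propagation of singularities]\label{thm:main}
Assume \textup{(A)} or \textup{(B)}, and let $s\in\RR$. Let $u$ be
$h$-tempered in $L^2_{\mathrm{loc}}$, with $Pu=\OO(h^{s+1})$ in
$L^2_{\mathrm{loc}}$. For each $\varpi\in\Sigma\cap\WF^s(u)$ there is a
right-continuous curve $\gamma:(-T,0]\to\Sigma$, with $\gamma(0)=\varpi$ and a
locally finite set of jumps, such that:
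\begin{enumerate}
\item between jumps $\gamma$ is a weak bicharacteristic, and at a jump
$\gamma(t-)$ is related to $\gamma(t)$;
\item if $N(t)$ is the number of jumps in $(t,0]$, then
\[
\gamma(t)\in\WF^{s-\alpha N(t)}(u);
\]
\item either $T=\infty$, or $\gamma$ is not contained in any compact set.
\end{enumerate}
\end{theo}

For example, if $X$ is compact and $u=\OO(h^r)$, then $T=\infty$ and there are
fewer than $(s-r)/\alpha$ jumps. The hypothesis on $Pu$ is that of
\cite[Theorems 2 and 3]{GW}. To compare with those theorems, let $Y=\{x=0\}$
be a hypersurface in geodesic normal coordinates $(x,y)$, with dual variables
$(\xi,\eta)$. Assume (A), and let $u$ be as above.

\begin{theo}[Transverse reflection]\label{thm:hyp}
Let $\alpha>0$ and $s\leq r+\alpha$. Let $\gamma_\pm$ be the bicharacteristics
with $\gamma_\pm(0)=(0,y_0,\pm\xi_0,\eta_0)\in\Sigma$, where $\xi_0\neq0$. If
$\gamma_+(0)\in\WF^s(u)$, then for some $\varepsilon>0$
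\[
\gamma_+((-\varepsilon,0))\subset\WF^s(u)\quad\text{or}\quad
\gamma_-((-\varepsilon,0))\subset\WF^r(u).
\]
\end{theo}

\begin{theo}[Glancing]\label{thm:gl}
Let $\alpha>0$ and $\varpi=(0,y_0,0,\eta_0)\in\Sigma\cap\WF^s(u)$. There is a
weak bicharacteristic $\gamma:(-\varepsilon,0]\to\WF^s(u)$ ending at $\varpi$.
If $\Ham_p\xi\geq c>0$ almost everywhere near $\varpi$, then
$x(\gamma(t))\geq ct^2$ for small $t$.
\end{theo}

For $V=-1-x-x_+^\alpha$ on $\RR^2$, for instance, a glancing singularity of
any finite order must have arrived from $\{x>0\}$, however small $\alpha$ is.

\subsection{A conic example}
The gain $h^\alpha$ is optimal. The one-dimensional reflection coefficient has
exactly this size, by \cite[Proposition 1.1]{GW} for $0<\alpha<1$ and by
\cite{Be} for integer $\alpha$. At a jump of $V$, which corresponds to
$\alpha=0$, there is no gain.

One might hope to combine (A) and (B), allowing any stratification and any
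$\alpha>0$. This is impossible.

\begin{prop}\label{prop:cone}
For each $\alpha\in(0,1)$ there is a potential on a ball in $\RR^3$, conormal
of order $\alpha$ to the stratification defined by a circular cone, for which
the conclusion of Theorem~\ref{thm:main} is false.
\end{prop}

The reason is that an unbounded force can hold a wave on the cone while the
wave turns sharply near the vertex. The proof is in Appendix~\ref{app}. We do
not decide whether the theorem holds for polyhedral interfaces when
$\alpha<1$. Nor do we claim that every weak bicharacteristic carries
singularities.

\subsection{Related work}
The closest work is \cite{GW}, which builds on the study of conormal metrics
by de Hoop, Uhlmann and Vasy \cite{DUV}. Its results were adapted to the
time-dependent equation in \cite{GW2}. Wunsch, Yang and Zou \cite{WYZ} compute
the reflected wave for $C^1$ potentials that are smooth up to each side of a
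hypersurface.

For rougher potentials there are results on defect measures, which record only
the leading order of a solution. Galkowski and Wunsch \cite{GaW} prove
invariance at transverse crossings for conormal $W^{1,1}$ potentials, and at
simple tangencies for conormal $W^{2,1}$ potentials. They also anticipate
quantitative estimates under weaker hypotheses than those of \cite{GW}.
Singularities modelled on $|x|$, in any codimension, are treated by
Fermanian-Kammerer, G\'erard and Lasser \cite{FGL} and by Chabu \cite{Ch}.
Chabu's equilibrium condition on the glancing set is a leading order
antecedent of Theorem~\ref{thm:gl}. For unstructured coefficients see
\cite{BDL} on measures and \cite{Ro} on Sobolev wavefront sets.

\subsection{Strategy of proof}
From \cite{GW} we take the idea of splitting $V$ by frequency and estimating
the high frequencies in mixed norms. In case (B) those norms are replaced by
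fluxes through Lipschitz graphs. The part of $V$ that transfers momentum
$\zeta'$ to $\zeta$ is concentrated near finitely many graphs almost conormal
to $\zeta-\zeta'$. By convexity of $p$, these graphs are transverse to both
velocities, even if the two waves glide along other strata. This gives the
exact factor $h^\alpha$.

At a glancing point in case (A), the errors in the usual symbol calculus have
size $h^{\alpha-1}$, and no transversality is available to reduce them. We
modify the commutant so that it is affine in the normal momentum on a region
whose size is a small power of $h$. There the singular force enters the
commutator through a tangential operator with the correct sign. Elsewhere a
Morawetz estimate, in the spirit of \cite{PV}, allows us to smooth $V$.
Commutants affine in the normal momentum are classical in boundary problems
\cite[Chapter 24]{Ho}.

Sections~\ref{sec:prelim} and~\ref{sec:bichar} contain the preliminary
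estimates, and Section~\ref{sec:diff} the commutator arguments. In
Section~\ref{sec:prop} the curves are constructed by polygonal approximation,
as in \cite{MS} and in viability theory \cite{AC}.

\section{Microlocal and semiclassical preliminaries}\label{sec:prelim}

The analysis is local near a point $z_0$. We work in a chart, cut $V$ off to
compact support, extend $g$ to be Euclidean at infinity, and let $P$ act on
half-densities. The $L^2$ norm is $\|\cdot\|$. Inequalities between tempered
families are understood modulo $\OO(h^\infty)$.

\subsection{Conormal potentials}
We write $V^{\mathrm{hi}}=(1-\chi(hD))V$ for any $\chi\in C_c^\infty$ equal to
one near zero.

In case (A), use Fermi coordinates $(x,y)$ with $Y=\{x=0\}$, and put
$\beta=\frac12\min(\alpha,1)$. A dyadic decomposition of the symbol gives the
standard bounds
\begin{equation}\label{eq:VA}
\partial_y^\mu V\in C^\beta,\qquad
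|\partial_x^{\mu'}\partial_y^\mu V|\lesssim|x|^{\beta-|\mu'|}\ \ (\mu'\neq0),
\qquad |V^{\mathrm{hi}}|\lesssim h^\alpha\ang{x/h}^{-2}.
\end{equation}

For case (B), a stratification is a locally finite partition of $X$ into
smooth submanifolds such that the union $S_j$ of those of dimension at most
$j$ is closed. Put $S_{-1}=\emptyset$.

\begin{defi}\label{def:strat}
A function $V$ in the local Zygmund class $C^\alpha_*$ is \emph{conormal of
order $\alpha$} to the stratification if each point has a smooth chart in
which the strata are subanalytic and the following holds, with constants
uniform in $z$ near that point. Let $z\in S_j\setminus S_{j-1}$ and
$\rho=c\min(1,\dist(z,S_{j-1}))$. Rescale $B(z,\rho)$ to the unit ball. Then
there are a polynomial $q$ of degree at most $\alpha$ and coordinates
$(x,y)\in\RR^{n-j}\times\RR^j$ on that ball such that:
\begin{enumerate}
\item each derivative of the coordinate map and of its inverse is bounded;
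\item $S_j=\{x=0\}$, and the fields $\partial_y$ are tangent to all strata;
\item $|\partial_y^\mu(V-q)|\leq C_\mu\rho^\alpha$ for every $\mu$, including
$\mu=0$.
\end{enumerate}
\end{defi}

For the examples in the introduction one takes linear coordinates. For a mesh,
$q$ is the Taylor polynomial of degree $m-1$. For the many-body potential, it
is the Taylor polynomial of the terms that are smooth on the ball.

In case (B) put $\beta=1$. The definition on the open strata, interpolated
with the Lipschitz bound, controls $\nabla^2V$. Together with
$V\in C_*^\alpha$ this gives
\begin{equation}\label{eq:VB}
|\nabla V|\lesssim1,\qquad |\nabla^2V|\lesssim1+\dist(z,S_{n-1})^{-1},\qquad
|V^{\mathrm{hi}}|\lesssim h^\alpha.
\end{equation}

We use the following theorem of Kurdyka \cite{Ku}; see also \cite{KP}. There
is $M_n$ such that every bounded subanalytic subset of $\RR^n$ is a finite
union of pieces, in each of which any two points $z,z'$ are joined by an arc of
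length at most $M_n|z-z'|$.

\begin{lem}\label{lem:flat}
Assume \textup{(B)}, and use a chart from Definition~\ref{def:strat}. Given a
covector $\omega\neq0$ and $\varepsilon>0$, there are a neighborhood $O$ of
$\omega$ and finitely many $\varepsilon$-Lipschitz graphs $\Gamma_i$ over
$\ker\omega$ such that, for $\chi\in C_c^\infty(O)$ and $z$ near $z_0$,
\[
|\chi(hD)V(z)|\lesssim h^\alpha\sum_i\ang{\dist(z,\Gamma_i)/h}^{-2}.
\]
\end{lem}

\begin{proof}
We may take $|\omega|=1$. Let $O=B(\omega,\varepsilon_1)$. Let $Z$ be the set
of points, in a small ball about $z_0$, at which the restriction of $\omega$
to the tangent space of the stratum has norm at most $3\varepsilon_1$. This
set is subanalytic. Apply Kurdyka's theorem to its intersection with each
stratum. On each piece $|\omega(z-z')|\leq3\varepsilon_1M_n|z-z'|$, so for
small $\varepsilon_1$ the piece lies in an $\varepsilon$-Lipschitz graph. Add
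one graph through $z_0$. It remains to prove the bound $h^\alpha(h/L)^2$,
where $L=\min(c_0,\dist(z,Z))$ with $c_0$ small. Since $V\in C_*^\alpha$, we
may assume $L\geq h$.

Let $c_1$ be small, and let $j$ be least with $\dist(z,S_j)<c_1^{j+1}L$. A
nearest point $z'\in S_j$ lies neither in $Z$ nor in $S_{j-1}$. Its radius
$\rho$ from Definition~\ref{def:strat} satisfies $\rho\geq cc_1^jL/2$, and so
$|z-z'|\leq2c_1\rho/c$. Since $z'\notin Z$, some constant combination $e$ of
the fields $\partial_y$, of unit length at $z'$ after rescaling, satisfies
$\omega'(e)\geq\varepsilon_1$ on $B(z',c_2\rho)$ for all $\omega'\in O$. Here
$c_2$ is independent of $c_1$, so we can arrange $|z-z'|\leq c_2\rho/4$.

The multiplier $\chi(hD)$ annihilates polynomials. Split $V-q$ with a cutoff
to $B(z',c_2\rho)$ that equals one on the ball of half the radius. Integration
by parts along $e$ in the Fourier transform shows that the inner part
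contributes $\OO(\rho^\alpha(h/\rho)^N)$ for every $N$. For the outer part,
recall that on a ball of radius $R$ a $C^\alpha_*$ function is within
$\OO(R^\alpha)$ of a polynomial of degree at most $\alpha$. Comparing dyadic
radii gives $|V-q|\lesssim\rho^\alpha(R/\rho)^{\alpha+1}$ on $B(z',R)$ for
$R\geq\rho$. The rapid decay of the kernel of $\chi(hD)$ then yields the same
contribution. Take $N\geq\alpha+2$ and use $\rho\gtrsim L\geq h$.
\end{proof}

\subsection{Reduction to a homogeneous equation}\label{sub:time}
Let $u$ be as in Theorem~\ref{thm:main}. By elliptic regularity it is tempered
in $H^2_{h,\mathrm{loc}}$. With a cutoff $\chi$ equal to one near $z_0$, put
\[
\tilde u(t)=u-\frac ih\int_0^te^{-it'P/h}\chi Pu\,dt'.
\]
Then $(hD_t+P)\tilde u=0$ near $z_0$, and $\tilde u-u=\OO(h^s)$ for bounded
$t$. Let $\tau$ be dual to $t$. For $s'\leq s$ it follows that, at finite
points of phase space over this neighborhood,
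\begin{equation}\label{eq:lift}
\WF^{s'}(\tilde u)=\RR_t\times\{\tau=0\}\times\WF^{s'}(u).
\end{equation}

From now until the proof of Theorem~\ref{thm:main}, the letters $P$, $p$,
$\Sigma$, $u$ and $(z,\zeta)$ denote the spacetime objects. Thus
$\partial_\tau p=1$, and $Pu=0$ near $z_0$. We cut $u$ off to compact support
and write
\[
F_s=\Sigma\cap\WF^s(u).
\]
We use Fermi coordinates $z=(x,y)$ in case (A), and the coordinates of
Definition~\ref{def:strat} at $z_0$ in case (B). The time $t$ is counted among
the $y$ variables, and $\zeta=(\xi,\eta)$. The points related to
$\varpi_0=(z_0,\xi_0,\eta_0)$ are those of $\Sigma$ with
$(z,\eta)=(z_0,\eta_0)$.

In case (A), on bounded sets,
\begin{equation}\label{eq:E}
p=|\xi|^2-E(y,\eta)+\OO(|x|^\beta)
\end{equation}
with $E$ smooth. The glancing set is $\gl=\Sigma\cap\{x=0,\ \xi=0\}$. The
other points of $\Sigma$ over $Y$ are called hyperbolic. In case (B) we put
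$\gl=\Sigma$.

\subsection{Pseudodifferential operators}
We use the Weyl quantization $\Op$ and the calculus of \cite{Zw}. The class
$\Pc$ consists of operators with compactly supported symbols. An operator is
\emph{tangential} if its symbol is a compactly supported function of
$(z,\eta)$. The potential is smooth in $y$, uniformly in $x$, so the calculus
in $y$ applies. For tangential operators it gives
\begin{equation}\label{eq:tang}
[P,T]=\OO(h)_{H^2_h\to L^2},\qquad T_1P(1-T_2)=\OO(h^\infty),
\end{equation}
the latter when the symbol of $T_2$ is one near the support of that of $T_1$.

Suppose that $f$ is microlocalized where $\eta$ is bounded,
$|p(z_0,\zeta)|\geq c$, and $z$ is sufficiently close to $z_0$. Inverting
$p(z_0,hD)$ and absorbing $P-p(z_0,hD)$ gives
\begin{equation}\label{eq:ell}
\|f\|_{H^2_h}\lesssim\|Pf\|.
\end{equation}

The kernel of $A\in\Pc$ satisfies
\begin{equation}\label{eq:kernel}
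|K_A(z,z-z')|\lesssim h^{-n-1}\ang{z'/h}^{-N},
\end{equation}
with constants involving only $\zeta$-derivatives of the symbol. In particular
$[V,A]=\OO(h^\beta)$ on $L^2$. For $W\in W^{1,1}_{\mathrm{loc}}$ define
\[
\|f\|_W^2=\sup_{z'}\,\ang{z'/h}^{-1}\int|\nabla W(z+z')|\,|f(z)|^2\,dz.
\]
Insert $W(z)-W(z-z')=\int_0^1z'\cdot\nabla W(z-\sigma z')\,d\sigma$ in the
kernel of $[W,A]$, and apply Cauchy--Schwarz in $z$. The result is
\begin{equation}\label{eq:comm}
h^{-1}\int|g|\,|[W,A]f|\lesssim\|g\|_W\|f\|_W.
\end{equation}

\subsection{Energy estimates}
For a nonzero linear form $\ell$, let $\|f\|_{\ell,\varepsilon}$ be the
supremum of $\|f\|_{L^2(\Gamma)}$ over all $\varepsilon$-Lipschitz graphs
$\Gamma$ over $\ker\ell$. This norm is translation invariant and monotone in
$|f|$. Hence operators satisfying \eqref{eq:kernel} are bounded for it. Schur's
test, and foliation by translates of $\Gamma$, give respectively
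\begin{equation}\label{eq:graph}
\|Af\|_{\ell,\varepsilon}\lesssim h^{-1/2}\|f\|,\qquad
\int\ang{\dist(z,\Gamma)/h}^{-2}|f|^2\lesssim h\|f\|^2_{\ell,\varepsilon}.
\end{equation}

\begin{lem}\label{lem:flux}
If $\ell(\partial_\zeta p(\varpi))\neq0$, there is $\varepsilon>0$ such that
every $f$ microlocalized close enough to $\varpi$ satisfies
\[
\|f\|_{\ell,\varepsilon}^2\lesssim h^{-1}\int|f|\,|Pf|.
\]
\end{lem}

\begin{proof}
Since $V$ is real, the current
$J=\operatorname{Re}(\bar f\,(\partial_\zeta p)(z,hD)f)$ satisfies
$h\operatorname{div}J=-2\operatorname{Im}(\bar fPf)$. Its flux through any
graph is therefore at most $2h^{-1}\int|f||Pf|$. Suppose $f$ is microlocalized
within $\varepsilon_1$ of $\varpi$. Then
$J=\partial_\zeta p(\varpi)|f|^2+\operatorname{Re}(\bar fRf)$, where the
symbol of $R$ is $\partial_\zeta p-\partial_\zeta p(\varpi)$ cut off at scale
$\varepsilon_1$. The kernel of $R$ is dominated by a convolution kernel of
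integral $\OO(\varepsilon_1)$, so
$\|Rf\|_{\ell,\varepsilon}\lesssim\varepsilon_1\|f\|_{\ell,\varepsilon}$. For
small $\varepsilon$ the graphs are uniformly transverse to
$\partial_\zeta p(\varpi)$. Take the supremum over graphs and absorb the error.
\end{proof}

A \emph{flux norm} at $\varpi$ is a finite sum
$\fl f=\|f\|+\sum\|f\|_{\ell_j,\varepsilon_j}$ in which each pair
$(\ell_j,\varepsilon_j)$ is as in Lemma~\ref{lem:flux}. At a hyperbolic point
in case (A) we always use the single form $\ell=x\cdot\xi_0/|\xi_0|$.

In case (A) we also need the Morrey norm
\[
\|f\|_M^2=\|f\|^2+\sup_{R\geq h}R^{-1}\int_{|x|<R}\big(|f|^2+|hD_xf|^2\big).
\]
For all $R>0$ and $x'\in\RR^k$ we have
$\int_{|x+x'|<R}|f|^2\lesssim R\ang{x'/h}\|f\|_M^2$. For $R<h$ this uses the
one-dimensional Sobolev inequality at scale $h$. Summing dyadically, for
$0<\beta'<1$ and $0<\varepsilon\leq1$,
\begin{equation}\label{eq:M}
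\int|x+x'|^{\beta'-1}|f|^2\lesssim
\varepsilon^{\beta'}\ang{x'/h}\|f\|_M^2+\varepsilon^{\beta'-1}\|f\|^2.
\end{equation}
Taking $\varepsilon=h$ gives
$h\int|x|^{\beta-1}|f|^2\lesssim h^\beta\|f\|_{H^1_h}^2$. By
\eqref{eq:kernel}, each $A\in\Pc$ is bounded for $\|\cdot\|_M$ and satisfies
$\|Af\|_M\lesssim\fl f$. Put $K=3/\beta$.

\begin{lem}\label{lem:mor}
Assume \textup{(A)}, and let $h^{1/(4K)}\leq\theta\leq1$. Let $T$ be
tangential, with symbol supported in a fixed compact set and in
$\{E\geq\theta^2/4\}\cup\{|x|\geq\theta^K/4\}$. Suppose that the derivatives
of order $j$ of the symbol are $\OO(\theta^{-Kj})$. Then, with $C=C(n,\beta)$,
\[
\|Tf\|_M\lesssim\theta^{-C}\big(\|f\|_{H^2_h}+h^{-1}\|Pf\|\big).
\]
\end{lem}

\begin{proof}
The part where $|x|\gtrsim\theta^K$ is immediate, so assume $E\geq\theta^2/4$
on the support. Put $v=Tf$, and let $\NN$ denote the right side above, with
$C$ changing from line to line. Then
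$\|v\|_{H^2_h}+h^{-1}\|Pv\|\lesssim\NN$. Write
\[
P=-h^2\Delta_x-\Op(E)+(V-V|_{x=0})+L,\qquad L=\sum x_jL_j+hL_0,
\]
where the $L_j$ are smooth semiclassical differential operators of order at
most two.

For $R\geq h$ let $\varphi=(R^2+|x|^2)^{1/2}$ and $m=R^2\varphi^{-3}$, so that
$\varphi''\geq mI$. Set $Z=\varphi'\cdot hD_x+hD_x\cdot\varphi'$. Then
\[
(i/h)[-h^2\Delta_x,Z]=4hD_x\cdot\varphi''hD_x-h^2\Delta^2\varphi.
\]
The operator $Z$ commutes with $\Op(E)$. Since $|x|+h\lesssim\varphi$, the
coefficients of $h^{-1}[L,Z]$ are bounded. Pairing $(i/h)[P,Z]v$ with $v$
therefore gives
\[
\int m|hD_xv|^2\lesssim\mathcal E_R:=
\NN^2+\int|x|^{\beta-1}|v|^2+(h/R)^2\|v\|_M^2.
\]

Next take the real part of $\ang{Pv,mv}$. We have $(|x|+h)m\lesssim1$ and
$|\Delta m|\lesssim\varphi^{-3}$. Apply the sharp G\aa rding inequality in $y$
to $T^*(\Op(E)-\theta^2/4)T$. Its error $\OO(h\theta^{-C})$ is acceptable
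because $hm\leq1$. We obtain $\theta^2\int m|v|^2\lesssim\mathcal E_R$.

On $|x|<R$ we have $m\gtrsim1/R$. Use the two bounds for $R\geq\Lambda h$, and
control smaller radii by $R=\Lambda h$. This gives
\[
\|v\|_M^2\lesssim\Lambda\theta^{-2}
\Big(\NN^2+\int|x|^{\beta-1}|v|^2+\Lambda^{-2}\|v\|_M^2\Big).
\]
Let $\Lambda$ be a large multiple of $\theta^{-2}$, and apply \eqref{eq:M}
with $\varepsilon^\beta$ a small multiple of $\theta^4$. Both occurrences of
$\|v\|_M$ on the right are absorbed.
\end{proof}

In case (B) a weaker estimate suffices, and it needs no transversality. From
now on $\kappa>0$ is a sufficiently small constant depending only on $n$ and
$\alpha$.

\begin{lem}\label{lem:noncon}
Assume \textup{(B)}. Let $Z$ be any translate of the
$h^{1-2\kappa}$-neighborhood of $\RR_t\times(S_{n-1}\cap\supp V)$. Then
\[
\|f\|_{L^2(Z)}^2\lesssim h^{2\kappa}\big(\|f\|_{H_h^2}^2+h^{-1}\|Pf\|^2\big).
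\]
\end{lem}

\begin{proof}
A real quadratic polynomial $q$ on $\RR$ with leading coefficient comparable
to one satisfies $\int(1+q^2/\varepsilon^2)^{-1}\lesssim\varepsilon^{1/2}$.
Apply this to $p(z_1,\zeta)$, with $z_1$ fixed, along any spatial direction.
Fourier inversion and Cauchy--Schwarz show that the squared norm of $f$ on a
spatial slab of width $hL$ is at most
\[
CL\varepsilon^{1/2}\big(\|f\|^2+\varepsilon^{-2}\|p(z_1,hD)f\|^2\big).
\]
Take $\varepsilon=L^{-4}\geq h^{1/2}$ and localize to spatial balls of radius
$hL^4$. Localization and freezing of the coefficients both cause errors
$\OO(\varepsilon)$ from $H_h^2$ to $L^2$. Hence any set that meets each such
ball within a slab of width $\OO(hL)$ satisfies the asserted estimate, with
$L^{-1}$ in place of $h^{2\kappa}$.

This applies to the set of points within $hL$ of $S_j$ but not within $hL^7$
of $S_{j-1}$. Indeed, by Definition~\ref{def:strat}, $S_j$ is there a single
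sheet of curvature $\OO((hL^7)^{-1})$, and $(hL^4)^2/(hL^7)=hL$. Use
$L_{n-1}=h^{-2\kappa}$ and $L_{j-1}=L_j^7$, and sum over $j$.
\end{proof}

\section{Bicharacteristics}\label{sec:bichar}

In case (B), weak bicharacteristics in a compact set are uniformly Lipschitz.
In case (A) the same holds for their components $(z,\eta)$, because $\Ham_pz$
and $\Ham_p\eta$ are continuous. The normal momentum requires an argument.

\begin{lem}\label{lem:equi}
Assume \textup{(A)}. The weak bicharacteristics in a fixed compact set are
uniformly equicontinuous. More precisely, if $|x|+|\xi|\geq\theta$ at
$\gamma(t_0)$, then
\begin{equation}\label{eq:holder}
|\gamma(t)-\gamma(t_0)|\leq C_\theta|t-t_0|^\beta
\quad\text{for }|t-t_0|\leq c_\theta.
\end{equation}
\end{lem}

\begin{proof}
The bound is clear if $|x(t_0)|\geq c\theta$. Otherwise let $\ell$ be the
component of $x$ along $\xi(t_0)$. For short times, and as long as
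$|\xi-\xi(t_0)|\leq c\theta$, we have $\dot\ell\geq\theta$. The curve then
meets $Y$ at most once, and
\[
\int|\nabla V|\,dt\lesssim\int|\ell|^{\beta-1}dt\leq C_\theta|t-t_0|^\beta.
\]
A continuity argument proves \eqref{eq:holder}. On a short interval, either
\eqref{eq:holder} applies at some time or $|\xi|<\theta$ throughout. This
gives equicontinuity.
\end{proof}

In either case, a weak bicharacteristic that stays in a compact set extends to
the finite endpoints of its interval. Concatenations and uniform limits of
weak bicharacteristics are again weak bicharacteristics, directly from the
definition.

\section{Diffractive improvements}\label{sec:diff}

Put $\nu=\kappa^4\leq\alpha$, and define
\[
\UU_s=\{\varpi\in\Sigma:\ \varpi\notin F_{s-\nu},\text{ and no point related
to $\varpi$ lies in }F_{s-\alpha}\}.
\]
This set is open in $\Sigma$, since related points near $z_0$ share the same
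$(z,\eta)$ and $F_{s-\alpha}$ is closed. We work near a point
$\varpi_0=(z_0,\zeta_0)\in\Sigma$.

\subsection{Elliptic estimates}

\begin{lem}\label{lem:tang}
Suppose that no point related to $\varpi_0$ lies in $F_r$. Let $B\in\Pc$ be
microlocally the identity near all these points. If $T$ is tangential, with
symbol supported close enough to $(z_0,\eta_0)$, then
\[
\|Tu\|_{H^2_h}+h^{-1}\|PTu\|+h^{-\beta}\|(1-B)Tu\|_{H^2_h}=\OO(h^r).
\]
\end{lem}

\begin{proof}
Suppose that the first term is $\OO(h^{r'})$ for all such $T$. By
\eqref{eq:tang} so is the second. Then $P(1-B)Tu=\OO(h^{r'+\beta})$, and
\eqref{eq:ell} shows that the third term is $\OO(h^{r'})$ too. Apply this with
an operator $B$ whose microsupport misses $\WF^r(u)$. The first term improves
to $\OO(h^{\min(r,r'+\beta)})$. Since $u$ is tempered, finitely many steps
reach $r'=r$.
\end{proof}

\subsection{The diffracted contribution}
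The next lemma measures the effect on $\varpi_0$ of all other momenta.

\begin{lem}\label{lem:born}
Assume \textup{(B)}, or assume \textup{(A)} with $\varpi_0$ hyperbolic. Let
$\varpi_0\in\UU_s$, and let $G\in\Pc$ be microlocally the identity near
$\varpi_0$. There are $A_0\in\Pc$, microlocally the identity near $\varpi_0$,
and a flux norm at $\varpi_0$ such that, for all Borel functions $g$,
\begin{equation}\label{eq:born}
\int|A_0PGu|\,|g|\lesssim h^{s+1}\fl g.
\end{equation}
\end{lem}

\begin{proof}
The flux norm depends only on $|g|$, so it suffices to bound
$\ang{A_0PGu,g}$. Put $r=s-\alpha$ and $f=Tu$, where the symbol of $T$ has
small support and equals one near $(z_0,\eta_0)$. The microsupport of $A_0$ is
chosen last. By \eqref{eq:tang}, both $A_0Pf$ and $A_0PG(u-f)$ are negligible.
The smooth part of $P$ is microlocal, so
\[
A_0PGu=-A_0V(1-G)f+\OO(h^\infty).
\]
The function $(1-G)f$ has no frequencies near $\zeta_0$. We may therefore
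replace $V$ by a suitable $V^{\mathrm{hi}}$.

In case (A), Lemmas~\ref{lem:tang} and~\ref{lem:mor}, with $\theta$ fixed,
give $\|f\|_M=\OO(h^r)$. By \eqref{eq:VA} the pairing is at most
\[
Ch^{\alpha+1}\|(1-G)f\|_M\|A_0^*g\|_M\lesssim h^{s+1}\fl g.
\]

In case (B), pass to the chart of Lemma~\ref{lem:flat}, keeping the same
function $f$. The flux norms in this case are taken in that chart. Let
$\varpi'=(z_0,\zeta')\neq\varpi_0$ be related to $\varpi_0$. Then
$\omega=\zeta_0-\zeta'$ is a spatial covector. On the line through $\zeta'$
and $\zeta_0$ the function $p(z_0,\cdot)$ is strictly convex, and it vanishes
at both points. Hence
\[
\omega(\partial_\zeta p(\varpi'))<0<\omega(\partial_\zeta p(\varpi_0)).
\]
Choose $\varepsilon$ so that Lemma~\ref{lem:flux} applies with $\ell=\omega$
at both points. Take $\chi$ as in Lemma~\ref{lem:flat}, equal to one near
$\omega$.

If $B'$ and $A_0$ are microsupported close enough to $\varpi'$ and $\varpi_0$,
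then $A_0VB'=A_0(\chi(hD)V)B'+\OO(h^\infty)$. Since $V$ is Lipschitz,
Lemma~\ref{lem:tang} gives $PB'f=\OO(h^{r+1})$. Thus
$\|B'f\|_{\omega,\varepsilon}=\OO(h^r)$ by Lemma~\ref{lem:flux}. Now
Lemma~\ref{lem:flat} and \eqref{eq:graph} yield
\[
|\ang{A_0VB'f,g}|\lesssim h^{\alpha+1+r}\|g\|_{\omega,\varepsilon}.
\]

By compactness there are finitely many such operators $B_j$, microsupported
away from $\varpi_0$, for which $B=G+\sum B_j$ is microlocally the identity
near all related points. Choose $T$ after $B$. The remainder $(1-B)f$ has no
frequencies near $\zeta_0$, and it is $\OO(h^{r+1})$ by Lemma~\ref{lem:tang}.
By \eqref{eq:VB} it contributes $\OO(h^{\alpha+r+1})\|g\|$.
\end{proof}

\subsection{Decomposing the potential}
Write $V=V_\flat+V_\sharp$, where $V_\flat$ is the convolution of $V$ with a
nonnegative, compactly supported mollifier at scale $\delta$. Let $P_\flat$
and $p_\flat$ correspond to $V_\flat$. In case (A), \eqref{eq:VA} and
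\eqref{eq:M} give
\begin{equation}\label{eq:split}
\begin{gathered}
|\nabla V_\flat|\lesssim(|x|+\delta)^{\beta-1},\qquad
|\partial_y^\mu V_\sharp|\lesssim\delta^\beta,\\
|\nabla V_\sharp|\lesssim\delta^{\beta/2}|x|^{\beta/2-1},\qquad
\|f\|_{V_\sharp}\lesssim\delta^{\beta/4}\|f\|_M.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:v}
In the setting of Lemma~\ref{lem:born}, take $\delta=h^\kappa$ in case
\textup{(A)} and $\delta=h^{1-\kappa}$ in case \textup{(B)}. Then $G$ can be
chosen so that $v=Gu$ satisfies
\[
\|v\|=\OO(h^{s-\nu}),\qquad\|v\|_{V_\sharp}=\OO(h^s).
\]
In case \textup{(B)}, also $\WF^s(v)\subset\Sigma$.
\end{lem}

\begin{proof}
Choose $G_0$ with $G_0u=\OO(h^{s-\nu})$. Given $G_j$, let $G_{j+1}$ have small
microsupport, contained in the set where both $G_j$ and its operator $A_0$ are
the identity. For $v_j=G_ju$ we have
\[
Pv_{j+1}=[P,G_{j+1}]v_j+G_{j+1}A_0Pv_j+\OO(h^\infty).
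\]

In case (A), combine Lemma~\ref{lem:flux}, \eqref{eq:comm} and
\eqref{eq:born}, and use $\|v_{j+1}\|_V\lesssim\fl{v_{j+1}}$. This gives
\[
\|v_{j+1}\|_M\lesssim\fl{v_{j+1}}\lesssim\|v_j\|+\|v_j\|_V+h^s
\lesssim h^{\nu\beta}\|v_j\|_M+h^{s-2\nu},
\]
where the last step is \eqref{eq:M} with $\varepsilon=h^{2\nu}$. After
finitely many steps $\|v_j\|_M=\OO(h^{s-2\nu})$. Now apply \eqref{eq:split},
noting that $2\nu\leq\kappa\beta/4$.

In case (B) take $v=v_1$. By \eqref{eq:born} and \eqref{eq:graph},
$Pv=\OO(h^{s+1/2})$. The inclusion $\WF^s(v)\subset\Sigma$ follows from
\eqref{eq:ell}, since commutators of $P$ with $\Pc$ are $\OO(h)$. By
\eqref{eq:VB}, $\nabla V_\sharp$ is bounded, and it is $\OO(h^\kappa)$ outside
the neighborhood in Lemma~\ref{lem:noncon}. That lemma gives
$\|v\|_{V_\sharp}=\OO(h^{\kappa/2+s-\nu})$.
\end{proof}

\subsection{Improvement at hyperbolic points and for Lipschitz potentials}
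The two local propagation statements are as follows.

\begin{prop}\label{prop:hyp}
Assume \textup{(A)}. Every hyperbolic point $\varpi_0\in F_s\cap\UU_s$ is a
limit of points of $F_s\cap\{x\cdot\xi_0<0\}$.
\end{prop}

\begin{prop}\label{prop:step}
Assume \textup{(A)} or \textup{(B)}, and let
$\varpi_0\in F_s\cap\UU_s\cap\gl$. Let $\phi_1,\dots,\phi_N$ be smooth and
affine on the fibers, with $\Ham_p\phi_j\geq c>0$ almost everywhere near
$\varpi_0$. Then there are points $\varpi\in F_s\setminus\{\varpi_0\}$,
arbitrarily close to $\varpi_0$, with $\phi_j(\varpi)\leq\phi_j(\varpi_0)$ for
all $j$.
\end{prop}

Both are proved by contradiction. Let $\chi_0(\sigma)=e^{-1/\sigma}$ for
$\sigma>0$, and $\chi_0=0$ otherwise. Let $\psi\geq0$ be a cutoff with small
support, equal to one near $\varpi_0$. We use the symbols
\begin{equation}\label{eq:a}
a=\chi_0(\varepsilon-\phi)\psi,\qquad b=\chi_0'(\varepsilon-\phi)\psi.
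\end{equation}

If Proposition~\ref{prop:step} fails, normalize $\phi_j(\varpi_0)=0$. Then
$\max\phi_j\geq2\varepsilon$ on $F_s\cap\supp d\psi$ for some
$\varepsilon>0$. For large $\lambda$, the function
$\phi=\lambda^{-1}\log\sum e^{\lambda\phi_j}$ satisfies
\begin{equation}\label{eq:phi}
\Ham_p\phi\geq c\text{ near }\supp\psi,\qquad\phi(\varpi_0)<\varepsilon,\qquad
\phi\geq2\varepsilon\text{ on }F_s\cap\supp d\psi.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}, and of
Proposition~\ref{prop:step} in case \textup{(B)}]
Take $v=Gu$ and $\delta$ from Lemma~\ref{lem:v}, and the corresponding $A_0$
and flux norm from Lemma~\ref{lem:born}. Choose $\supp\psi$ so small that
$A_0$ and $G$ are the identity there and Lemma~\ref{lem:flux} applies.

In case (B) use \eqref{eq:phi} and put $w=1$. Averaging the first inequality
against the mollifier gives $\Ham_{p_\flat}\phi\geq c-\OO(\delta)$. In case
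(A) put
\[
w(\ell)=1+(\ell^2+\delta^2)^{(\beta-1)/2},\qquad
\phi=\int_0^\ell w(\sigma)\,d\sigma+|\varpi-\varpi_0|^2.
\]
By \eqref{eq:split}, $\Ham_{p_\flat}\phi$ is comparable to $w$ near
$\varpi_0$. For small $\varepsilon$, the set
$\supp d\psi\cap\{\phi\leq\varepsilon\}$ lies in a fixed compact subset of
$\{\ell<0\}$. This subset misses $\WF^s(v)$, by the contradiction hypothesis
and by ellipticity off $Y$.

In both cases there is therefore a fixed $0\leq e\in C_c^\infty$, supported
away from $\WF^s(v)$, such that
\begin{equation}\label{eq:symb}
\Ham_{p_\flat}a\leq-c'wb+e,\qquad
a^2+w^{-1}|\Ham_{p_\flat}a|^2\lesssim wb+e.
\end{equation}
For these symbols the calculus and the sharp G\aa rding inequality hold with
errors $\OO(h^\kappa)$. In case (A) the errors are $\OO(h\delta^{-C})$. In
case (B) only $z$-derivatives lose, each a factor $\delta^{-1}$, and a
dilation reduces to a standard symbol class with errors $\OO(h/\delta)$.

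Set $A=\Op(a)$, $\NN=\fl{Av}$ and $I=\ang{\Op(wb)v,v}$. The operator $A$
satisfies \eqref{eq:kernel} uniformly. By \eqref{eq:born},
\[
h^{-1}|\ang{[P,A]v,v}|\leq2h^{-1}|\ang{Pv,Av}|\lesssim h^s\NN.
\]
By \eqref{eq:comm} and Lemma~\ref{lem:v}, the part of this commutator due to
$V_\sharp$ is $\OO(h^{2s})$. Thus \eqref{eq:symb} gives
$I\lesssim h^{2s}+h^s\NN$, and then
\[
\|Av\|^2+\|w^{-1/2}h^{-1}[P_\flat,A]v\|^2\lesssim h^{2s}+h^s\NN.
\]

Now apply Lemma~\ref{lem:flux} to $Av$, writing
$PAv=[P_\flat,A]v+[V_\sharp,A]v+APv$. We have
$\|w^{1/2}Av\|+\|Av\|_{V_\sharp}\lesssim\NN$. The preceding display,
\eqref{eq:comm} and \eqref{eq:born} bound the three terms, and we obtain
\[
\NN^2\lesssim\NN\,(h^{2s}+h^s\NN)^{1/2}.
\]
Hence $\NN=\OO(h^s)$. The symbol $a$ is bounded below on a fixed neighborhood
of $\varpi_0$, so $\varpi_0\notin F_s$. This is a contradiction.
\end{proof}

\subsection{Improvement at glancing points}

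\begin{proof}[Proof of Proposition~\ref{prop:step} in case \textup{(A)}]
By \eqref{eq:E}, localization in $(z,\eta)$ also localizes $\xi$ on $\Sigma$.
We may therefore take $\psi=\psi(z,\eta)$ in \eqref{eq:a}. The first
inequality in \eqref{eq:phi} then holds on a neighborhood $\Omega$ of
$\varpi_0$, which we take to be a product in $(z,\eta)$ and $\xi$. All
tangential cutoffs below are so small that their supports meet $\Sigma$ and
$\{\xi=0\}$ only inside $\Omega$.

Let $\psi_1(z,\eta)\geq0$ be one on $\supp d\psi$ and supported close to it.
Then
\[
\Ham_pa\leq m:=-cb+C\chi_0(\varepsilon-\phi)\psi_1
\quad\text{almost everywhere in }\Omega.
\]
There are real $b_0,e\in C_c^\infty$, with $b_0(\varpi_0)\neq0$ and
$\supp e\cap\WF^s(u)=\emptyset$, such that
\begin{equation}\label{eq:m}
m\leq-b_0^2+e\quad\text{on }\Sigma.
\end{equation}
Choose $\tilde\psi(z,\eta)\geq0$ equal to one near
$\supp\psi\cup\supp\psi_1$. Let $f=Tu$, where the symbol of $T$ is one near
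$\supp\tilde\psi$. The only point related to $\varpi_0$ is $\varpi_0$ itself,
so Lemma~\ref{lem:tang} gives
\[
\NN:=\|f\|_{H^2_h}+h^{-1}\|Pf\|=\OO(h^{s-\nu}).
\]

We use three scales,
\[
\delta_1=h^\kappa,\qquad\delta=\delta_1^\kappa,\qquad\theta=\delta^\kappa.
\]
The exponents $C$ below depend only on $n$ and $\beta$. For small $\kappa$,
each of $\theta^{-C}\delta^{\beta/2}$, $\delta^{-C}\delta_1^\beta$ and
$\delta_1^{-C}h^\beta$ is $\OO(\theta)$.

\emph{Step 1: linearizing the symbol.}
Write $\phi_j=\phi_j^0(z,\eta)+\sigma_j$, with $\sigma_j$ linear in $\xi$.
Each $\Ham_p\sigma_j$ is bounded below in $\Omega$, so
\begin{equation}\label{eq:oneside}
|\Ham_p\sigma_j|\leq\Ham_p\sigma_j+C.
\end{equation}
Regard $a$ as a smooth function of $(z,\eta,\sigma)$. Let $a_{\mathrm{lin}}$
be its first order Taylor polynomial in $\sigma$ at zero. Set
\[
\tilde a=a+\chi(\sigma/\theta)(a_{\mathrm{lin}}-a)
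-C_1\theta\tilde\psi\sum\sigma_j,
\]
where $\chi\in C_c^\infty$ is one on a large ball. The first derivatives of
the middle term in $(z,\eta,\sigma)$ are $\OO(\theta)$. Its derivative along
$\Ham_p$ is thus $\OO(\theta)\tilde\psi(1+\sum|\Ham_p\sigma_j|)$. For large
$C_1$, \eqref{eq:oneside} gives
\begin{equation}\label{eq:atilde}
\Ham_p\tilde a\leq m+C\theta\quad\text{in }\Omega\cap\{x\neq0\}.
\end{equation}
Averaging against the mollifier gives the same inequality for
$\Ham_{p_\flat}\tilde a$ on compact subsets of $\Omega$, since the error is
$\OO(\theta^{-C}\delta^\beta)$. For $|\xi|\leq2\theta$, the symbol $\tilde a$
agrees with
\[
a_1=a_{\mathrm{lin}}-C_1\theta\tilde\psi\sum\sigma_j
=c_0(z,\eta)+c_1(z,\eta)\cdot\xi,
\]
whose coefficients are bounded in $C^\infty$.

\emph{Step 2: the commutant.}
Let $0\leq\chi_1\leq1$ be one on $(-\infty,1]$ and zero on $[2,\infty)$. Put
\[
\Theta=\chi_1(E/\theta^2)\,\chi_1(|x|/\theta^K),\qquad
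q_1=\Theta a_1,\qquad q_2=(1-\Theta)\chi_1(|\xi|)\tilde a.
\]
By \eqref{eq:E}, $|\xi|<2\theta$ on $\Sigma\cap\supp\Theta\cap\Omega$. Let
$Q_j=\Op(q_j)$. By \eqref{eq:tang}, $Pf$ is negligible near $\supp\tilde\psi$,
so
\begin{equation}\label{eq:zero}
\ang{(i/h)[P,Q_1+Q_2]f,f}=\OO(h^\infty).
\end{equation}

\emph{Step 3: the affine part.}
Write $\Ham_p=\Ham'-\nabla_xV\cdot\partial_\xi$, and define $\Ham'_\flat$ in
the same way from $p_\flat$. The coefficients of $\Ham'-\Ham'_\flat$ are
$\OO(\delta^\beta)$, together with their $y$-derivatives.

The operator $Q_1$ has first order in $hD_x$, with tangential coefficients,
and $(i/h)[V,hD_x]=-\nabla_xV$ exactly. The remaining commutators with $V$ are
computed by the calculus in $y$ at fixed $x$. This gives
\[
\ang{(i/h)[P,Q_1]f,f}=\ang{\Op(\Ham'_\flat q_1)f,f}
-\ang{\Op(\Theta c_1\cdot\nabla_xV)f,f}+\OO(\theta\NN^2).
\]
Here the singular remainder is at most
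$h\theta^{-C}\int|x|^{\beta-1}|f|^2\lesssim h^\beta\theta^{-C}\NN^2$.

Evaluating \eqref{eq:atilde} at $\xi=0$ yields an inequality between
tangential symbols,
\[
-\Theta c_1\cdot\nabla_xV\leq m_1:=
\Theta\big((m-\Ham'_\flat a_1)|_{\xi=0}+C\theta\tilde\psi_1\big),
\]
where $\tilde\psi_1(z,\eta)\geq0$ is a cutoff equal to one on
$\supp\tilde\psi$. Apply the sharp G\aa rding inequality in $y$ for each
$x\neq0$. Its error is $\OO(h\delta^{-C}|x|^{\beta-1})$, which is again
acceptable. Hence
\begin{equation}\label{eq:Q1}
\ang{(i/h)[P,Q_1]f,f}\leq\ang{\Op(\Ham'_\flat q_1+m_1)f,f}+C\theta\NN^2.
\end{equation}

\emph{Step 4: the transverse part.}
The symbol $q_2$ is supported in $\{E\geq\theta^2\}\cup\{|x|\geq\theta^K\}$.
Since $V_\sharp$ is smooth in $y$, we may replace $f$ by $T_\theta f$ in
$\ang{[V_\sharp,Q_2]f,f}$, with $T_\theta$ as in Lemma~\ref{lem:mor}. That
lemma, \eqref{eq:comm} and \eqref{eq:split} give
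\[
h^{-1}|\ang{[V_\sharp,Q_2]f,f}|\lesssim\theta^{-C}\delta^{\beta/2}\NN^2.
\]
Consequently
\begin{equation}\label{eq:Q2}
\ang{(i/h)[P,Q_2]f,f}=\ang{\Op(\Ham_{p_\flat}q_2)f,f}+\OO(\theta\NN^2).
\end{equation}

\emph{Step 5: restriction to $\Sigma$.}
Let $S=\Ham'_\flat q_1+m_1+\Ham_{p_\flat}q_2$. On $\Sigma$, the terms in which
$\Theta$ is differentiated cancel, because $\Theta$ is independent of $\xi$
and $a_1=\tilde a$ on $\Sigma\cap\supp\Theta$. On that set $|\xi|<2\theta$, so
$m-\Ham'_\flat a_1$ differs by $\OO(\theta)$ from its value at $\xi=0$. Using
the averaged form of \eqref{eq:atilde} for the rest, we find
$S\leq m+C\theta$ on $\Sigma$. By \eqref{eq:m},
\[
\tilde S:=S+b_0^2-e-C\theta\leq0\quad\text{on }\Sigma.
\]

Up to a constant, $\tilde S$ is compactly supported in $(z,\eta)$ and grows at
most cubically in $\xi$. Each of its seminorms is bounded by a power of
$\delta^{-1}$. Let $p_1$ be obtained from $p$ by mollifying $V$ at scale
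$\delta_1$. Since $\partial_\tau p=1$, the distance to $\Sigma$ is at most
$|p|\leq|p_1|+C\delta_1^\beta$. For large $\xi$ and bounded $\eta$ we have
$p_1^2\gtrsim|\xi|^4$. Therefore, on all of phase space,
\[
\tilde S\leq\delta^{-C}\big(\delta_1^\beta+\delta_1^{-\beta}p_1^2\big).
\]
Now $\|\Op(p_1)f\|\lesssim\delta_1^\beta\NN$. The sharp G\aa rding inequality
on $H_h^2$ gives $\ang{\Op(\tilde S)f,f}\leq C\theta\NN^2$.

On the other hand, \eqref{eq:zero}, \eqref{eq:Q1} and \eqref{eq:Q2} give
$\ang{\Op(S)f,f}\geq-C\theta\NN^2$. Since $\theta=h^{\kappa^3}\leq h^{2\nu}$,
\[
\|\Op(b_0)f\|^2\lesssim|\ang{\Op(e)f,f}|+\theta h^{2s-2\nu}=\OO(h^{2s}).
\]
This contradicts $\varpi_0\in F_s$.
\end{proof}

\section{Propagation of singularities}\label{sec:prop}

\subsection{Construction of weak bicharacteristics}

\begin{prop}\label{prop:local}
Each $\varpi_0\in F_s\cap\UU_s$ is the final point of a weak bicharacteristic
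in $F_s$, defined on an interval of positive length.
\end{prop}

\begin{proof}
First assume (A) and $\varpi_0\notin\gl$. Off $Y$, this is the usual
propagation theorem \cite[Appendix E]{DZ}. At a hyperbolic point, flow backward
from the points supplied by Proposition~\ref{prop:hyp}. By \eqref{eq:holder},
$x\cdot\xi_0$ decreases along these backward trajectories for a uniform time.
They therefore stay off $Y$ and in $F_s$. A subsequence converges to the
required curve.

Now let $\varpi_0\in\gl$, in either case. Fix a compact neighborhood
$\mathcal K\subset\UU_s$ of $\varpi_0$ in $\Sigma$. Call $(\phi,U)$ a test
pair if $U$ is open, $\phi$ is smooth and affine on the fibers, and
$\Ham_p\phi$ has a positive essential lower bound on $U$. For each $U$ in a
countable base of precompact sets, choose a countable uniformly dense set of
such $\phi$. Enumerate the resulting pairs as $(\phi_i,U_i)$. A continuous
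curve in $\Sigma$, parametrized by $t$, is a weak bicharacteristic if each
$\phi_i$ is nondecreasing on it while it lies in $U_i$. Indeed, any lower
bound for $\Ham_p\phi$ can be made positive by adding a multiple of $t$. Begin
the list with $Ct\pm z_j$ and $Ct\pm\eta_j$, and in case (B) also
$Ct\pm\xi_j$, on a neighborhood of $\mathcal K$.

Fix a large $N$. At $\varpi\in F_s\cap\gl\cap\mathcal K$, apply
Proposition~\ref{prop:step} to those $\phi_i-c't$ for which $i\leq N$ and
$\varpi\in U_i$, with $c'>0$ small. We obtain $\varpi'\neq\varpi$ in $F_s$
within $1/N$ of $\varpi$. The first functions of the list force
$t(\varpi')<t(\varpi)$; in case (A) this uses that a glancing point is
determined within $\Sigma$ by $(z,\eta)$. Hence
$\phi_i(\varpi')<\phi_i(\varpi)$.

These strict inequalities persist when $\varpi$ is moved slightly. By
compactness there is $\tau_N>0$ such that every
$\varpi\in F_s\cap\gl\cap\mathcal K$ has a predecessor $\varpi'\in F_s$ with
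\[
|\varpi-\varpi'|<2/N,\qquad t(\varpi)-t(\varpi')\geq\tau_N,\qquad
\phi_i(\varpi')<\phi_i(\varpi).
\]
The last inequality holds whenever $i\leq N$ and $B(\varpi,1/N)\subset U_i$.

Construct a curve $\gamma_N$ backward from $\varpi_0$ as follows. From a point
of $\gl$, move to a predecessor along a straight segment. From any other
point, follow a maximal backward weak bicharacteristic in $F_s\setminus\gl$.
By the first paragraph and Lemma~\ref{lem:equi}, it continues until it reaches
$\gl$ or leaves $\mathcal K$. Only finitely many segments occur in a bounded
time.

The components $(z,\eta)$ of $\gamma_N$ are uniformly Lipschitz, as is $\xi$
in case (B). In case (A), \eqref{eq:E} keeps $\xi$ small for short times. So
the construction stays in $\mathcal K$ for a time independent of $N$. In case
(A) the segments lie in $\{|x|+|\xi|\leq C/N\}$, and the proof of
Lemma~\ref{lem:equi} shows that the sequence $\gamma_N$ is equicontinuous. A
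subsequence converges uniformly to a curve in $F_s$. Each $\phi_i$ is
nondecreasing on this curve while it lies in $U_i$, as required.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:lift}, Proposition~\ref{prop:local} holds for the original
stationary family, at every order not exceeding $s$. We now write
$F_s=\Sigma\cap\WF^s(u)$ for that family.

Suppose that $\varpi\in F_s$, and that no related point other than $\varpi$
lies in $F_{s-\alpha}$. Let $j\geq0$ be the largest integer with
$\varpi\in F_{s-j\nu}$; it exists because $u$ is tempered. Since
$\nu\leq\alpha$, we have $\varpi\in\UU_{s-j\nu}$. Thus a backward weak
bicharacteristic issues from $\varpi$ inside $F_{s-j\nu}\subset F_s$.

Given any $\varpi\in F_s$, use Zorn's lemma to choose a maximal backward weak
bicharacteristic in $F_s$ ending at $\varpi$. It may consist of one point. If
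it is defined for all negative times, or is not contained in a compact set, we
are done. Otherwise it includes its initial point, by
Section~\ref{sec:bichar}. By maximality and the preceding paragraph, that
point is related to a different point of $F_{s-\alpha}$. Jump to this point,
and repeat with $s-\alpha$ in place of $s$.

Over a compact subset of $X$, the set $F_{s-j\alpha}$ is empty for large $j$.
So only finitely many jumps occur over each compact set. Jumps at the same
time may be merged, since being related is an equivalence relation. Merging
only lowers $N(t)$, and so preserves (2). The resulting curve has all the
stated properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hyp} and~\ref{thm:gl}]
Take the curve of Theorem~\ref{thm:main} on a short interval with no jumps at
negative times. At a hyperbolic point, $\gamma(0-)$ is $\gamma_+(0)$ or
$\gamma_-(0)$. The curve then agrees with $\gamma_+$ or $\gamma_-$, by
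uniqueness of transverse bicharacteristics \cite[Section 4.2]{GW}. It lies in
$\WF^s(u)$ in the first case, and in $\WF^{s-\alpha}(u)\subset\WF^r(u)$ in the
second.

A glancing point is related only to itself, so no jump occurs there. If
$\Ham_p\xi\geq c$, Definition~\ref{def:weak} gives $\xi(\gamma(t))\leq ct$ for
small $t<0$. Integrating $\dot x=2\xi$ gives $x(\gamma(t))\geq ct^2$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:cone}}\label{app}

\subsection{The potential}
Let $X=\{|z|<3\}\subset\RR^3$, with cylindrical coordinates $(R,\varphi,z_3)$.
Put $\sigma=(R+z_3)/\sqrt2$ and $x=(R-z_3)/\sqrt2$, and let
$\mathcal C=\{x=0\}$. Choose $V$ so that $V+1$ is homogeneous of degree
$\alpha$, smooth off $\mathcal C$, and equal to $|x|^\alpha$ for
$|x|<\sigma/2$. By scaling, $V$ satisfies Definition~\ref{def:strat} for the
strata $\{0\}$, $\mathcal C\setminus\{0\}$ and $X\setminus\mathcal C$.

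Choose integers $m=m(h)$ such that $b^2=2h^2(m^2-\frac14)$ satisfies
$b\sim1/\log(1/h)$. Near the cone, conjugation by $R^{-1/2}e^{im\varphi}$
turns $P$ into
\[
(hD_\sigma)^2+(hD_x)^2+|x|^\alpha+U(\sigma,x)-1,\qquad U=b^2(\sigma+x)^{-2}.
\]

\subsection{A quasimode}
Fix $0<s<\min\big(\alpha,\frac{2(1-\alpha)}{2+\alpha}\big)$. Put
$\mu=h^{2/(2+\alpha)}$ and $L=\mu h^{-\varepsilon}$, with $\varepsilon>0$ so
small that $L\mu^{-\alpha}b^{-4}=\OO(h^s)$. Let $\chi\in C_c^\infty((-2,2))$
be one on $[-1,1]$. For $b/4\leq\sigma\leq3$ consider
\[
H(\sigma)=(hD_x)^2+|x|^\alpha+\chi(x/L)\big(U(\sigma,x)-U(\sigma,0)\big)
\]
on $L^2(\RR)$. The first two terms rescale to $\mu^\alpha(D^2+|x|^\alpha)$,
which has a simple ground state and a gap comparable to $\mu^\alpha$. The last
term and its first two $\sigma$-derivatives are $\OO(Lb^{-3})=o(\mu^\alpha)$.
By perturbation theory, the positive normalized ground state $\Phi(\sigma,x)$
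and its eigenvalue $\lambda(\sigma)$ satisfy
\[
\|\partial_\sigma\Phi\|_{L^2_x}+\|\partial_\sigma^2\Phi\|_{L^2_x}
\lesssim L\mu^{-\alpha}b^{-3},\qquad
\lambda=\OO(\mu^\alpha),\qquad\lambda'=\OO(Lb^{-3}).
\]
Agmon's estimate gives $\Phi=\OO(h^\infty)$ in $H^1(|x|>L/2)$.

Let $Q=1-b^2/\sigma^2-\lambda$, so that $Q'\gtrsim b^2$. Let $w$ be a real
solution of $h^2w''+Qw=0$ with $w(b/4)=0$. The energy
$\mathcal E=h^2(w')^2+Qw^2$ is nonnegative at $b/4$ and satisfies
$\mathcal E'=Q'w^2$. Normalize $\mathcal E(1)=1$. On $[1/2,3]$ we have $Q\to1$
and $Q'\to0$, so $\mathcal E\to1$ there and $\int_1^2w^2\to1/2$. Integrating
$\mathcal E'$ gives $\|w\|\lesssim b^{-1}$, and then
$\|hw'\|\lesssim b^{-1}$. Since $Q<-1/2$ on $[b/4,3b/4]$, both $w$ and $hw'$
are $\OO(h^\infty)$ on $[b/4,b/2]$.

Let $\chi_1$ vanish near $(-\infty,1/4]$ and equal one on $[1/2,\infty)$. Set
\[
u=R^{-1/2}e^{im\varphi}\chi_1(\sigma/b)\chi(2x/L)\Phi(\sigma,x)w(\sigma).
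\]
Up to negligible terms, $Pu$ comes from
$-2h^2(\partial_\sigma\Phi)w'-h^2(\partial^2_\sigma\Phi)w$. Therefore
\[
\|Pu\|=\OO(h^{1+s}),\qquad\|u\|=\OO(\log(1/h)).
\]

\subsection{Its wavefront set}
The supports of $u$ shrink to $\mathcal C$, and $hD_\varphi u=hm\,u$ with
$hm\to0$. So $\WF^s(u)$ lies over $\mathcal C$ and has zero angular momentum.
On $1/2<\sigma<3$ the family is locally bounded in $H_h^2$, and its mass on
$1<\sigma<2$ does not tend to zero. It thus has a nonzero defect measure
there, whose support lies in $\Sigma\cap\WF^s(u)$. Let $\varpi$ be a point of
that support.

Suppose that the conclusion of Theorem~\ref{thm:main} holds. Since $s<\alpha$,
the set $\WF^{s-\alpha}(u)$ is empty, and no jumps can occur. The backward
curve from $\varpi$ then projects to a $C^1$ curve in $\mathcal C$ with speed
$2$ and zero angular momentum. It must run along a generator of the cone.
Complex conjugation combined with $\varphi\mapsto-\varphi$ preserves $u$, so
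we may take $\varpi$ to point away from the vertex. The backward curve reaches
the vertex in finite time, and by (3) it must continue. A $C^1$ continuation
enters $\{z_3<0\}$ and hence leaves $\mathcal C$. This contradiction proves
the proposition. \qed

\end{document}
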